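\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathrm e}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}

\title{Cycle lengths of weighted random permutations: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Betz, Ueltschi and Velenik showed that a typical cycle of a weighted random
permutation of $n$ elements contains a fraction of the elements, almost all
of them, or a power of $\log n$ of them, according to the weights. We give
short proofs of all their theorems. The giant cycle is obtained by merging two
cycles, and the logarithmic regime by exchanging cycles of one length for
cycles of another. Neither argument needs the asymptotics of the normalization.
\end{abstract}

\maketitle

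\section{Introduction}

We consider random permutations of $\{1,\dots,n\}$ in which each cycle of
length $j$ carries a weight $\theta_j\ge0$:
\[
P(\pi)=P_n(\pi)=\frac1{h_n\,n!}\prod_{j\ge1}\theta_j^{r_j(\pi)} .
\]
Here $r_j$ counts the $j$-cycles, $h_n$ is the normalization, and $h_0=1$.
Let $\ell_i$ be the length of the cycle of $i$, let $L=\max_i\ell_i$, and let
$N_j=jr_j$ be the number of indices that lie in $j$-cycles.

Everything below rests on one identity. By Cauchy's count of permutations with
a given cycle type, a sequence $\br=(r_1,r_2,\dots)$ with $\sum_j jr_j=n$ has
probability $W(\br)/h_n$, where $W(\br)=\prod_j(\theta_j/j)^{r_j}/r_j!$.
Writing $\be_j$ for the $j$th unit sequence, we have
\begin{equation}\label{rule}
jr_j\,W(\br)=\theta_j\,W(\br-\be_j)\qquad(r_j\ge1).
\end{equation}
Summing over $\br$, and then over $j$, gives
\begin{equation}\label{rec}
P(\ell_1=j)=\frac{E(N_j)}n=\frac{\theta_jh_{n-j}}{nh_n},
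\qquad nh_n=\sum_{j=1}^n\theta_jh_{n-j}.
\end{equation}

The main result of Betz, Ueltschi and Velenik \cite{BUV} is a description of
$\ell_1$ in three regimes. For the weights $\theta_j=\e^{-j^\gamma}$ it reads
as follows.
\begin{itemize}
\item If $\gamma\le0$, then $\ell_1/n$ has a beta limit, as for the Ewens
distribution \cite{Ewe}. See Section \ref{ewens}. The case $\gamma=1$ is the
uniform distribution.
\item If $0<\gamma<1$, then one cycle contains all indices but a tight number
of them. See Section \ref{slow}.
\item If $\gamma>1$, then $\ell_1\sim(\frac1{\gamma-1}\log n)^{1/\gamma}$ in
probability. See Section \ref{quick}.
\end{itemize}
Each regime is established in \cite{BUV} for a general class of weights. We
prove all seven theorems of that article, under the same or weaker hypotheses.

The earlier proofs begin by estimating $h_n$. In the giant cycle regime this
is done in \cite{BUV} by an induction with auxiliary sequences. Related
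theorems were obtained with generating functions by Bell, Bender, Cameron and
Richmond \cite{BBCR}, with a recursion and a local limit theorem by Barbour and
Granovsky \cite{BG}, and with the theory of subexponential sequences by Stufler
\cite{Stu}. In the logarithmic regime \cite{BUV} uses a saddle point analysis
of Cauchy's integral, a method that Ercolani and Ueltschi \cite{EU} extended to
other weights.

In these two regimes we use instead the following observation. If an injection
defined on a set of cycle types multiplies $W$ by at least $R$, then that set
has probability at most $1/R$. This is the simplest form of the switching
method; see \cite{HM}. One injection is enough for each regime, and both give
explicit bounds. The merging step of Section \ref{slow} is similar in spirit
to McDiarmid's double counting bound on the number of vertices outside the
largest component of a random graph from a bridge-addable class \cite{McD}.

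In the Ewens regime the gain is more modest. We keep the factorization of the
generating function from \cite{BUV}, and we take from \cite{EU} the idea of
looking first at the partial sums of $(h_n)$. These sums give the distribution
function of $\ell_1$ directly. We need no Tauberian theorem, no Riemann sums,
and no separate argument for $\theta<1$.

\section{Weights close to the Ewens distribution}\label{ewens}

The next theorem contains \cite[Theorem 2.1]{BUV}. The hypothesis is the same
for $\theta\ge1$. For $\theta<1$ it is weaker than the condition
$\sum_j|\theta_j-\theta|<\infty$ used there. See also \cite{Lugo,EU} for
results of this type.

\begin{theorem}\label{thm:ewens}
Let $\theta>0$ and $\kappa=\min(\theta,1)$, and assume that
$\sum_j|\theta_j-\theta|\,j^{-\kappa}<\infty$. Then, for $0\le s,t\le1$,
\begin{align*}
\text{\rm(a)}\quad&P(\ell_1>sn)\to(1-s)^\theta,\\
\text{\rm(b)}\quad&P(\ell_1>sn,\ \ell_2>tn)\to
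\frac{\theta}{1+\theta}(1-s-t)_+^{\theta+1}
+\frac{1+\theta(s\vee t)}{1+\theta}(1-s\vee t)^\theta .
\end{align*}
\end{theorem}

\begin{proof}
Put $\delta_j=\theta_j-\theta$ and $H(x)=\sum_{0\le m<x}h_m$. The form of $W$
gives the identity of formal power series
\[
\sum_mh_mz^m=\exp\sum_j\frac{\theta_j}jz^j=(1-z)^{-\theta}\sum_ku_kz^k,
\qquad \sum_ku_kz^k:=\exp\sum_j\frac{\delta_j}jz^j .
\]
Since $\sum|\delta_j|/j<\infty$, we have $\sum|u_k|<\infty$ and $\sum u_k>0$.
Thus $(h_m)$ is the convolution of the summable sequence $(u_k)$ with
$\binom{m+\theta-1}{m}=O((m+1)^{\theta-1})$, and its partial sums are the
convolution of $(u_k)$ with $\binom{m+\theta}{m}\sim m^\theta/\Gamma(\theta+1)$.
The first fact, and dominated convergence in the second, give
\[
\max_{m\le n}h_m=O(n^{\theta-\kappa}),\qquad
H(x)\sim Ax^\theta\quad\text{for some }A>0 .
\]
By Kronecker's lemma $\sum_{j\le n}|\delta_j|=o(n^\kappa)$, so that
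$\sum_{j\le n}|\delta_j|h_{n-j}=o(n^\theta)$. We may therefore replace
$\theta_j$ by $\theta$ in \eqref{rec}, and (a) follows:
\[
P(\ell_1>sn)=\frac{\sum_{sn<j\le n}\theta_jh_{n-j}}{\sum_{j\le n}\theta_jh_{n-j}}
=\frac{\theta H((1-s)n)+o(n^\theta)}{\theta H(n)+o(n^\theta)}\to(1-s)^\theta .
\]

For (b), condition on $\ell_1=j$. The index $2$ lies in the cycle of $1$ with
probability $\frac{j-1}{n-1}$. Otherwise it is an index of the remaining
permutation, whose law is $P_{n-j}$. Hence
\[
P(\ell_2>tn\mid\ell_1=j)=\frac{j-1}{n-1}1_{\{j>tn\}}
+\frac{n-j}{n-1}P_{n-j}(\ell_1>tn).
\]
If $j/n\to x\in(0,1)\setminus\{t\}$, then by (a) this tends to
$x1_{\{x>t\}}+(1-x)^{1-\theta}(1-x-t)_+^\theta$. Also by (a), $\ell_1/n$
converges in law to the density $\theta(1-x)^{\theta-1}$. Realize this
convergence almost surely and apply bounded convergence. The probability in (b)
then tends to
\[
\theta\int_s^1(1-x-t)_+^\theta\,dx+\theta\int_{s\vee t}^1x(1-x)^{\theta-1}\,dx ,
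\]
which is the stated expression.
\end{proof}

\section{Slowly decaying weights}\label{slow}

In this section we assume that all weights are positive and that
\begin{equation}\label{sub}
\frac{\theta_j\theta_k}{\theta_{j+k}}\le c_j\quad\text{for }1\le j\le k,
\qquad\text{where }\sum_j\frac{c_j}j<\infty .
\end{equation}
This is the hypothesis of \cite[Theorem 3.1]{BUV}. It holds for
$\theta_j=\e^{-j^\gamma}$, $0<\gamma<1$, with
$c_j=\e^{-(2-2^\gamma)j^\gamma}$, because $(j+k)^\gamma-k^\gamma$ decreases in
$k$. It also holds for $\theta_j=j^{-\gamma}$, $\gamma>0$, with
$c_j=(2/j)^\gamma$. Set
\[
\varepsilon_m=2\sum_{j\ge1}\frac{c_j}{j\vee m},
\]
which tends to $0$ as $m\to\infty$ by dominated convergence.

\begin{theorem}\label{thm:giant}
For all $n,m\ge1$ we have $P(\ell_1\le n-m)\le\varepsilon_m+m/n$. In particular,
\[
\lim_{m\to\infty}\liminf_{n\to\infty}P(\ell_1>n-m)=1 .
\]
\end{theorem}

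This gives \cite[Theorem 3.1]{BUV}, whose inner limit is to be understood as a
lower limit. Under one more assumption the limit exists and can be computed,
which is \cite[Theorem 3.2]{BUV}.

\begin{theorem}\label{thm:rest}
If in addition $\theta_{n+1}/\theta_n\to1$, then $\sum_jh_j<\infty$, and
$P(\ell_1=n-m)\to h_m/\sum_{j\ge0}h_j$ for each $m\ge0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:giant}]
Let $\br'=\br-\be_L$ count the cycles that remain when a longest one is set
aside. Fix $j$. If $r_j'\ge1$, merge a $j$-cycle with the longest cycle:
\[
\Phi(\br)=\br-\be_L-\be_j+\be_{L+j}.
\]
The new cycle is the unique longest one. Its length determines $L$, so $\Phi$
is injective. Three applications of \eqref{rule}, followed by \eqref{sub} and
$j\le L$, give
\[
r_j'\,W(\br)=\frac{\theta_j\theta_L}{\theta_{j+L}}\,\frac{j+L}{jL\,r_L}\,
W(\Phi(\br))\le\frac{2c_j}j\,W(\Phi(\br)).
\]
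Summing over $\br$ yields $E(r_j')\le2c_j/j$. Since $n-L=\sum_jjr_j'$,
\[
P(L\le n-m)\le E\sum_j\min\Bigl(1,\frac jm\Bigr)r_j'\le\varepsilon_m .
\]
Given a cycle type with $L>n-m$, the index $1$ lies outside a longest cycle
with probability less than $m/n$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rest}]
Let $p_n=P(\ell_1=n)$. By \eqref{rec}, for fixed $m$,
\begin{equation}\label{pn}
P(\ell_1=n-m)=p_nh_m\frac{\theta_{n-m}}{\theta_n}=p_nh_m(1+o(1)).
\end{equation}
Sum over $m<k$ and write $H(k)=\sum_{m<k}h_m$. Theorem \ref{thm:giant} gives
\[
\frac{1-\varepsilon_k}{H(k)}\le\liminf_np_n\le\limsup_np_n\le\frac1{H(k)} .
\]
For large $k$ the left side is positive, so the right side shows that $H$ is
bounded. Letting $k\to\infty$ we get $p_n\to1/\sum_jh_j$, and we conclude with
\eqref{pn}.
\end{proof}

\section{Quickly decaying weights}\label{quick}

We now make the assumption of \cite[Section 4]{BUV}: there are $M>0$ and
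coprime integers $j_1,j_2\ge4$ such that
\begin{equation}\label{fast}
\theta_k\le\frac{\e^{Mk}}{k!}\quad\text{for all }k,\qquad
\theta_{j_1}>0,\qquad\theta_{j_2}>0 .
\end{equation}
Define $\rho=\rho_n>0$ (denoted $r_n$ in \cite{BUV}) and $w_j$ by
\[
w_j=\theta_j\rho^{\,j},\qquad\sum_{j\ge1}w_j=n .
\]
The series $\sum\theta_jz^j$ is entire, so $\rho_n$ is well defined and tends
to infinity. Replacing each $\theta_j$ by $w_j$ multiplies $W$ by the constant
$\rho^n$ and does not change $P$. This tilting is standard; see for instance
\cite{BG}.

\subsection{Main properties}

The number of indices in $j$-cycles is close to $w_j$, for all $j$ at once.

\begin{theorem}\label{thm:conc}
There are constants $C,c>0$ such that, for all large $n$, we have $h_n>0$ and
\begin{align*}
\text{\rm(a)}\quad&P\bigl(L>Cn^{1/4}\bigr)\le\e^{-cn^{1/4}},\\
\text{\rm(b)}\quad&P\Bigl(\sum_{j\ge1}|N_j-w_j|>Cn^{11/12}\Bigr)\le\e^{-cn^{1/12}}.
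\end{align*}
\end{theorem}

Theorems 4.1, 4.2 and 4.3 of \cite{BUV} are the three parts of the following
corollary. The second one is stated there with $\rho_n^{j+1/2}$ in place of
$\rho_n^j$, which is a stronger hypothesis.

\begin{corollary}\label{cor}\leavevmode
\begin{itemize}
\item[(a)] For all $\delta,k>0$, we have $P(L\ge\delta n)\le n^{-k}$ when $n$
is large.
\item[(b)] If $\frac1n\sum_{j\le a(n)}\theta_j\rho_n^j\to0$ and
$\frac1n\sum_{b(n)\le j\le n}\theta_j\rho_n^j\to0$, then
$P(\ell_1\in[a(n),b(n)])\to1$.
\item[(c)] $P\bigl(\ell_1\le\frac{\log n}{\log\rho_n}-\frac34\bigr)\to0$.
\end{itemize}
\end{corollary}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:conc}(a)]
Choose $B\ge1$ with $\theta_{j_1},\theta_{j_2}\ge1/B$. Keeping a single term
of the recursion \eqref{rec}, we get $h_{m-i}\le Bn\,h_m$ for
$i\in\{j_1,j_2\}$ and $i\le m\le n$. Every $j\ge j_1j_2$ is a sum of terms
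equal to $j_1$ or $j_2$, and there are at most $j/4$ of them. Therefore
\[
h_{n-j}\le(Bn)^{j/4}h_n\qquad(j_1j_2\le j\le n).
\]
The case $j=n$ shows that $h_n>0$. We also have $\rho\le(Bn)^{1/4}$, because
$w_{j_1}\le n$. Let $K=\lceil2\e^{M+1}(Bn)^{1/4}\rceil$, which exceeds $j_1j_2$
for large $n$. By \eqref{rec}, \eqref{fast} and $j!\ge(j/\e)^j$,
\begin{equation}\label{tail}
E(N_j)\vee w_j\le\theta_j(Bn)^{j/4}\le2^{-j}\qquad(j>K).
\end{equation}
Summing over $j>K$ gives $P(L>K)\le2^{-K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}(b)]
The idea is that an excess at one length and a deficit at another can be
cancelled with a large gain in weight. Let $D=n^{2/3}$, and take $n$ so large
that $K^2\le D$. For $j,k\le K$ consider the event
\[
A_{jk}=\{N_j\ge w_j+4D,\ \ N_k\le w_k-2D\}.
\]
It has probability zero unless $j\ne k$ and $w_j,w_k>0$, which we assume. Fix
a multiple $d$ of $jk$ in $[D,2D]$. Given $\br\in A_{jk}$, remove $d/j$ cycles
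of length $j$ and add $d/k$ cycles of length $k$. This map is a translation, so
it is injective, and it preserves $n$.

We perform it one cycle at a time, and use \eqref{rule} with the tilted weights
$w_j$. A removal multiplies the weight by $N_j/w_j$, with $N_j$ evaluated
before the removal. Throughout we have $N_j\ge w_j+2D$, and $w_j\le n$, so this
factor is at least $1+2D/n\ge\e^{D/n}$. An addition multiplies the weight by
$w_k/N_k$, with $N_k$ evaluated after the addition. Throughout we have
$N_k\le w_k$, so this factor is at least $1$. There are at least $D/K$
removals, and hence
\[
P(A_{jk})\le\e^{-D^2/(nK)}=\e^{-n^{1/3}/K}.
\]
Since $K$ is of order $n^{1/4}$, with probability at least
$1-\e^{-cn^{1/12}}$ we have $L\le K$ and none of the $K^2$ events $A_{jk}$
occurs.

In that case, either $N_j-w_j<4D$ for all $j\le K$, or $w_k-N_k<2D$ for all
$k\le K$. Moreover $N_j=0$ for $j>K$, and $\sum_{j>K}w_j\le1$ by \eqref{tail}.
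So at least one of
\[
\sum_j(N_j-w_j)_+\qquad\text{and}\qquad\sum_j(w_j-N_j)_+
\]
is at most $4DK$. The two sums are equal, because $\sum N_j=n=\sum w_j$. Thus
$\sum_j|N_j-w_j|\le8DK=O(n^{11/12})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is contained in Theorem \ref{thm:conc}(a). Since
$\sum_j|N_j-w_j|\le2n$ always, Theorem \ref{thm:conc}(b) and \eqref{rec} give
\begin{equation}\label{tv}
\sum_{j\ge1}\Bigl|P(\ell_1=j)-\frac{w_j}n\Bigr|
\le\frac1nE\sum_{j\ge1}|N_j-w_j|=O(n^{-1/12}).
\end{equation}
This implies (b). It also implies (c), because for
$m=\log n/\log\rho-\frac34$ and $\rho>1$ we have
$\frac1n\sum_{j\le m}w_j\le\frac{\rho^m}n\sum_j\theta_j
=\rho^{-3/4}\sum_j\theta_j\to0$.
\end{proof}

\subsection{The logarithmic example}

The weights $\theta_j=\e^{-j^\gamma}$ with $\gamma>1$ satisfy \eqref{fast},
since $\log k-k^{\gamma-1}$ is bounded above. The last theorem is
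\cite[Theorem 4.7]{BUV}.

\begin{theorem}
Let $\theta_j=\e^{-j^\gamma}$ with $\gamma>1$, and let
$J=(\frac1{\gamma-1}\log n)^{1/\gamma}$. Then $\ell_1/J\to1$ in probability.
\end{theorem}

\begin{proof}
Let $g(x)=x^{\gamma-1}+(\gamma-1)/x$. This function is strictly decreasing on
$(0,1]$ and strictly increasing on $[1,\infty)$. As
$\log n=(\gamma-1)J^\gamma$, we have
\[
\frac{w_j}n=\exp\bigl\{j\bigl(\log\rho-J^{\gamma-1}g(j/J)\bigr)\bigr\}.
\]
The inequality $w_j\le n$ at $j=\lceil J\rceil$ shows that
$\log\rho\le J^{\gamma-1}(g(1)+o(1))$. Given $\varepsilon>0$, choose $\eta>0$
such that $g(x)\ge g(1)+2\eta$ whenever $|x-1|\ge\varepsilon$. Then, for large
$n$,
\[
\sum_{j:\,|j/J-1|\ge\varepsilon}\frac{w_j}n
\le\sum_{j\ge1}\e^{-\eta jJ^{\gamma-1}}\longrightarrow0 ,
\]
and the claim follows from \eqref{tv}.
\end{proof}

\end{document}
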